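\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\err}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pf}{\par\noindent{\bf Proof:} }
\newcommand{\myqed}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\newtheorem{remark}{\bf Remark}[section]

\begin{document}

\title{Sharp High-Probability MMSE Bounds for\\ Gaussian Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a Gaussian vector from noisy observations of a random subset of its coordinates. \"Oz\c celikkale, Y\"uksel and Ozaktas bounded the resulting minimum mean-square error (MMSE), with high probability, in terms of the covariance eigenvalues and the coherence of the eigenvectors. We determine the best guarantee of this kind. It is the sum of a noise term and an explicit coupon collector term, and it holds for every spectrum, noise level, number of samples and confidence level. For the erasure channel, a converse shows that it is optimal up to a factor $1\pm\eta$ in the number of samples, a factor depending only on $\eta$ in the error, and an absolute factor in the failure probability. The average MMSE is characterized in the same sense. We also prove a bound with leading constant one. At coherence one, it shows that the heuristic ``upper continuous'' learning curve of Sollich and Halees is a rigorous upper bound.
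\end{abstract}

\section{Introduction}

We ask how accurately a Gaussian vector can be recovered from randomly located noisy samples, when the eigenvalues of its covariance matrix are given and the eigenvectors are constrained only through their coherence.

\subsection{System Model and Formulation of the Problems}

We use the model of \cite{OYO},
\[
y=Hx+z .
\]
The signal $x\in\mathbb{C}^N$ is a zero-mean proper Gaussian vector with covariance $K_x=U\diag(\lambda_i)U^\dagger$. Here $U$ is unitary, $\lambda_1\ge\dots\ge\lambda_R>0$, and $\lambda_i=0$ for $i>R$. The noise $z$ is independent of $x$ and has i.i.d.\ proper Gaussian components of variance $\sigma^2\ge0$. The rows of $H$ are rows of the identity matrix, chosen by one of three strategies:
\begin{itemize}
\item $S_r$: $M$ independent uniform draws, with replacement;
\item $S_u$: a uniformly random set of $M\le N$ coordinates;
\item $S_b$ (the erasure channel): each coordinate is kept independently with probability $M/N\le1$.
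\end{itemize}
The receiver knows $K_x$ and $H$. The MMSE
\[
\err=\E\big[\,\|x-\E[x|y,H]\|^2\;\big|\;H\big]
\]
is a random variable through $H$. We say that $U$ has coherence at most $\mu\ge1$ if
\begin{equation}\label{coh}
\frac Nk\sum_{i=1}^k|u_{si}|^2\le\mu^2\qquad(1\le s\le N,\ 1\le k\le R).
\end{equation}
This holds in particular for $\mu=\sqrt N\max|u_{si}|$, the parameter used in \cite{OYO}. Throughout,
\[
\nu=N\sigma^2,\qquad m=M/\mu^2,\qquad T_k=\sum_{i\ge k}\lambda_i,\qquad P=T_1 .
\]

\medskip\noindent{\bf Problem Q1} (Average Error): Given $(\lambda_i)$, $\nu$, $M$ and $\mu$, how large can $\E\,\err$ be?

\medskip\noindent{\bf Problem Q2} (Error at a Given Confidence Level): Given also $\epsilon$, what is the smallest error level that is guaranteed with probability $1-\epsilon$?

\medskip
Problem Q2 asks for the optimal form of Problem P2 of \cite{OYO}.

\subsection{Literature Review and Main Contributions}

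Suppose that $D$ eigenvalues carry a fraction $\delta$ of the power. The main theorem of \cite[Thm.~III.1]{OYO} bounds $\err$, with high probability, by $(1-\delta)P$ plus a term depending on the noise and on the small eigenvalues. It requires $M\gtrsim\mu^2\kappa D\ln^2(\kappa D)\ln M\ln N$ for an auxiliary parameter $\kappa$. Its other hypotheses force $\kappa>2N/M$. Hence it applies only when $M>\mu\sqrt{ND}$.

Matrix concentration inequalities \cite{Tropp} give more. They underlie the analysis of Nystr\"om and ridge leverage score sampling \cite{Bach,GM,AM,MM}, and of least squares with i.i.d.\ samples \cite{SU}. Put
\begin{equation}\label{g}
g(t)=\sum_i\frac{\lambda_i}{1+t\lambda_i}.
\end{equation}
In our model, this method shows that for $t\le M/\nu$ and $d=\max\{1,tg(t)\}$,
\begin{equation}\label{chernoff}
m\ge Cd\ln(d/\epsilon)\quad\Longrightarrow\quad\prob\big(\err>2g(t)\big)\le\epsilon .
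\end{equation}
This is the strongest general high-probability guarantee of which we are aware. Its logarithm is needed to control every direction of the signal at once, but the MMSE is a sum over directions.

For the average error, the logarithm can be avoided by the multilevel methods of \cite{WW,Krieg}. These are related to the randomized Kaczmarz method \cite{SV}, and they divide the samples among the levels. Randomly pivoted Cholesky also has nearly optimal trace error \cite{CETW,Epperly}, but it chooses the coordinates adaptively. In Gaussian process regression, $\E\,\err$ is called the learning curve. Opper and Vivarelli \cite{OV} proved the lower bound
\begin{equation}\label{E0}
\err_0:=g(M/\nu)=\sum_i\frac{\lambda_i}{1+M\lambda_i/(N\sigma^2)} .
\end{equation}
Sollich and Halees \cite{SH} derived two heuristic approximations, and observed in simulations that these lie on either side of the true curve.

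\medskip
{\bf Contributions of the paper.} Define
\begin{equation}\label{Psi}
\Psi_\epsilon(m)=\max_{k:\;k\ln(k/\epsilon)\ge m}\ \max\Big\{\frac1k,\;e^{-m/k}\Big\}\,T_k,
\qquad
\Psi_0(m)=\max_{k\ge1}\,e^{-m/k}\,T_k .
\end{equation}
Our main result, Theorem~\ref{main}, states that
\[
\err\le C\eta^{-5}\big(\err_0+\Psi_\epsilon((1-\eta)m)\big)
\]
with probability at least $1-4\epsilon$. It needs no hypothesis beyond \eqref{coh}. Theorem~\ref{converse} shows that $\err_0+\Psi_\epsilon((1+\eta)m)$ is attained up to an absolute factor. The same statements hold for the average, with $\Psi_0$ in place of $\Psi_\epsilon$. The new bound is never larger than an absolute multiple of \eqref{chernoff}, and it can be smaller by an unbounded factor. In addition, Theorem~\ref{UC} proves that the upper approximation of \cite{SH} is a bound when $\mu=1$, and extends it to every $\mu$.

The proofs follow a resolvent through rank-one updates. This technique is familiar from the barrier method \cite{BSS,SrV}, and the use of an auxiliary shift in the resolvent appears in \cite{SH}. Our main new tool is Lemma~\ref{key}. It compares the number of poorly estimated directions, at each variance level, with a binomial random variable.

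\subsection{Motivation}

Divide a set of coordinates into $k$ cells, each containing a fraction $1/(\mu^2k)$ of all coordinates. A cell escapes sampling with probability about $e^{-m/k}$. Some cell escapes with probability of order $\epsilon$ or more when $ke^{-m/k}\ge\epsilon$, which is the constraint in \eqref{Psi}. If the signal is independent from cell to cell, the power in an unsampled cell is lost.

This obstruction is the classical reason for logarithmic oversampling in exact recovery \cite{CR,Tropp}. Our results say that, apart from noise, it is the only obstruction that a guarantee based on coherence must account for.

\subsection{Preliminaries and Notation}

Let $\Lambda=\diag(\lambda_1,\dots,\lambda_R)$, let $U_R$ consist of the first $R$ columns of $U$, and put $v_s=\sqrt N\,U_R^\dagger e_s$. If coordinate $s$ is observed $c_s$ times and $\nu>0$, then
\begin{equation}\label{J}
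\err=\tr J^{-1},\qquad J=\Lambda^{-1}+S/\nu,\qquad S=\sum_sc_sv_sv_s^\dagger .
\end{equation}
For $\nu=0$ we set $\err_0=0$. The MMSE is nondecreasing in $\nu$, so our upper bounds for $\nu=0$ follow by letting $\nu\downarrow0$. We therefore assume $\nu>0$ in their proofs. We write $A+t$ for $A+tI$, and $A_+$ for the positive part of a Hermitian matrix $A$.

It is convenient to work with a \emph{thinned} strategy. It makes $L\ge M$ independent trials. Each trial draws a uniform coordinate with probability $\rho=M/L$, and draws nothing otherwise. Then $S=\sum_{j\le L}a_ja_j^\dagger$, where the $a_j$ are i.i.d.\ copies of a vector $a\in\{0,v_1,\dots,v_N\}$ with $\E\,aa^\dagger=\rho I$. Put $J_j=\Lambda^{-1}+\nu^{-1}\sum_{i\le j}a_ia_i^\dagger$. The sequence $\lambda_i/(1+t\lambda_i)$ is nonincreasing in $i$, so summation by parts in \eqref{coh} gives
\begin{equation}\label{lev}
a^\dagger(J_j+t)^{-1}a\le a^\dagger(\Lambda^{-1}+t)^{-1}a\le\mu^2g(t)\qquad(t\ge0).
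\end{equation}

The next lemma is a version of Hoeffding's comparison \cite{Hoeffding,GN}. Its proof is in Appendix~\ref{appA}.

\begin{lemma}\label{transfer}
Let $\varphi$ be a bounded convex function on the positive semidefinite matrices. If $\E\varphi(S)\le B$ under the thinned strategy for every $L\ge M$, then $\E\varphi(S)\le B$ under $S_r$, $S_u$ and $S_b$.
\end{lemma}

Section~\ref{secavg} treats the average MMSE with leading constant one. Section~\ref{sechp} contains the main theorem and its converse. Section~\ref{secconc} concludes.

\section{Average MMSE}\label{secavg}

We start with the noise term. The first assertion below is the bound of \cite{OV}.

\begin{lemma}\label{noise}
For every $U$, we have $\E\,\err\ge\err_0$ and $\prob(\err\ge\err_0/2)\ge1/2$.
\end{lemma}

\pf We may assume $\nu>0$. Let $\ell_i=(\lambda_i^{-1}+M/\nu)^{-1}=1/\E J_{ii}$ and $X=\sum_i\ell_i^2J_{ii}$. Then $\E X=\sum_i\ell_i=\err_0$. By Cauchy--Schwarz, $\err\ge\sum_i1/J_{ii}\ge\err_0^2/X$. Now apply the inequalities of Jensen and Markov. \myqed

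\begin{theorem}\label{UC}
Assume \eqref{coh}. For $r\ge0$, let $t(r)\ge0$ be the solution of
\[
\nu t+\mu^2\sum_i\ln(1+t\lambda_i)=r .
\]
Under each of $S_r$, $S_u$ and $S_b$,
\begin{equation}\label{UCmean}
\E\,\err\le g(t(M)).
\end{equation}
Moreover, for $\eta,\epsilon\in(0,1)$,
\begin{equation}\label{UCtail}
\prob\Big(\err>g\big(t((1-\eta)M)\big)+\frac{\lambda_1\ln(1/\epsilon)}{2\eta}\Big)\le\epsilon .
\end{equation}
\end{theorem}

\begin{remark}
For $\mu=1$, the right side of \eqref{UCmean} is the upper continuous approximation of \cite[Eq.~(12)]{SH}. This case includes all circularly wide-sense stationary signals.
\end{remark}

\pf We work with the thinned strategy. Fix $\eta\in[0,1)$ and put $t_j=t((1-\eta)\rho j)$. The left side of the defining equation has the decreasing derivative $\nu+\mu^2g(t)$. Hence each step $h=t_{i+1}-t_i$ satisfies
\begin{equation}\label{step}
h\big(\nu+\mu^2g(t_{i+1})\big)\le(1-\eta)\rho .
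\end{equation}
Let $X_j=\tr(J_j+t_{L-j})^{-1}$, so that $X_0=g(t((1-\eta)M))$ and $X_L=\err$.

Condition on the first $j$ trials, and let $i=L-j-1$ and $a=a_{j+1}$. Define
\[
G=(J_j+t_i)^{-1},\qquad\tilde G=(J_j+t_{i+1})^{-1}=G(I+hG)^{-1},\qquad w=a^\dagger Ga,\qquad\tilde w=a^\dagger\tilde Ga .
\]
Suppose $a\ne0$. In an eigenbasis of $G$, with eigenvalues $\gamma_l$, apply Jensen's inequality to $\gamma\mapsto1/(1+h\gamma)$ with weights $\gamma_l|a(l)|^2/w$. This gives $\tilde w\ge w/(1+h\,a^\dagger G^2a/w)$, that is,
\[
a^\dagger G^2a\ge\frac{w(w-\tilde w)}{h\tilde w}.
\]
By the Sherman--Morrison formula, the inequality $w\ge\tilde w$, \eqref{lev} and \eqref{step},
\[
\tr G-X_{j+1}=\frac{a^\dagger G^2a}{\nu+w}\ge\frac{w-\tilde w}{h(\nu+\tilde w)}\ge Y:=\frac{w-\tilde w}{(1-\eta)\rho}.
\]
The same conclusion is trivial if $a=0$. Since $(1-\eta)\E Y=\tr G-\tr\tilde G$ and $\tr\tilde G=X_j$, we obtain
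\[
X_{j+1}\le X_j+(1-\eta)\E Y-Y .
\]
For $\eta=0$, this says that $X_j$ is a supermartingale, which gives \eqref{UCmean}.

Now let $\eta>0$. We have $w-\tilde w=h\,a^\dagger G\tilde Ga\le h\lambda_1\tilde w$, so $0\le Y\le\lambda_1$ by \eqref{lev} and \eqref{step}. By convexity and $1-e^{-2\eta}\ge2\eta(1-\eta)$,
\[
\E e^{-2\eta Y/\lambda_1}\le1-(1-e^{-2\eta})\E Y/\lambda_1\le e^{-2\eta(1-\eta)\E Y/\lambda_1}.
\]
Thus $\E e^{2\eta\err/\lambda_1}\le e^{2\eta X_0/\lambda_1}$. Both $\err$ and $e^{2\eta\err/\lambda_1}$ are bounded convex functions of $S$, so Lemma~\ref{transfer} transfers these estimates to the three strategies. Markov's inequality gives \eqref{UCtail}. \myqed

We note two special cases. First, $tg(t)$ is increasing, so $\E\,\err\le(1+o(1))\err_0$ whenever $\sum_i\ln(1+M\lambda_i/\nu)=o(m)$. Second, for $D$ equal eigenvalues and no noise, \eqref{UCmean} reads $\E\,\err\le Pe^{-m/D}$. The construction in the next section attains this value under $S_b$ as $N\to\infty$. For general spectra, however, \eqref{UCmean} does not have the optimal exponent.

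\section{MMSE Bounds That Hold With High Probability}\label{sechp}

We first describe the signals that serve as our benchmark. We then prove the general upper bound, and show that these signals attain it.

\subsection{Signals With a Cell Structure}

\begin{lemma}\label{cells}
Let $k\ge1$, $\ell\ge0$ and $R\le k2^\ell\le N$. There are a unitary $U$ satisfying \eqref{coh} with $\mu^2=N/(k2^\ell)$, and $k$ disjoint cells of $2^\ell$ coordinates each, such that for every $H$ and every $\sigma\ge0$,
\[
\err\ge\frac{Z}{2k}\,T_k ,
\]
where $Z$ is the number of cells containing no sample.
\end{lemma}

\pf Index the first $k2^\ell$ coordinates by $(c,\omega)\in\{0,\dots,k-1\}\times\{0,1\}^\ell$. The cells are given by the value of $c$. For $(c',\omega')$ in the same index set, let column number $1+c'+k\sum_r\omega'_r2^{r-1}$ have the entries
\[
(k2^\ell)^{-1/2}\,e^{2\pi\sqrt{-1}\,cc'/k}\,(-1)^{\omega\cdot\omega'}
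\]
on these coordinates, and zeros elsewhere. Complete these columns to a unitary matrix. Then \eqref{coh} holds.

For $0\le j\le\ell$, let $\Pi_j$ be the projection onto the first $k2^j$ columns, and let $\Pi_{-1}=0$. The range of $\Pi_j$ consists of the vectors that are supported on the cells and depend only on $(c,\omega_1,\dots,\omega_j)$. So $\Pi_j$ is block diagonal with respect to the cells, and each block has trace $2^j$. Since the eigenvalues are ordered,
\[
K_x\succeq K':=\sum_{j=0}^\ell\lambda_{k2^j}(\Pi_j-\Pi_{j-1}).
\]
The error of each linear estimator is monotone in the signal covariance, and hence so is the MMSE. Under $K'$ the cells are independent. An unsampled cell therefore contributes its whole power, which is
\[
\lambda_k+\sum_{j=1}^\ell2^{j-1}\lambda_{k2^j}\ge\frac1{2k}\sum_{j=0}^\ell k2^j\lambda_{k2^j}\ge\frac{T_k}{2k}.
\]
\myqed

\subsection{General Support}

\begin{theorem}\label{main}
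There is an absolute constant $C$ with the following property. Assume \eqref{coh}, let $\eta\in(0,1)$ and $\epsilon\in(0,1/4)$, and put $\bar m=(1-\eta)M/\mu^2$. Under each of $S_r$, $S_u$ and $S_b$,
\begin{equation}\label{maintail}
\prob\Big(\err>C\eta^{-5}\big(\err_0+\Psi_\epsilon(\bar m)\big)\Big)\le4\epsilon ,
\end{equation}
and
\begin{equation}\label{mainmean}
\E\,\err\le C\eta^{-5}\big(\err_0+\Psi_0(\bar m)\big).
\end{equation}
\end{theorem}

\begin{remark}
The dimension $N$ enters only through the noise level $\nu=N\sigma^2$. The term $\Psi_\epsilon$ depends neither on the noise nor on the eigenvalues $\lambda_k$ with $k\ln(k/\epsilon)<\bar m$, however large these are.
\end{remark}

\pf Let $\xi=\eta/40$, and define $\theta\in(1/2,1)$ by $2\sqrt{\theta(1-\theta)}=\xi$. For $t>0$ put
\[
b(t)=\#\{i:t\lambda_i>1\},\qquad d(t)=\sum_i\min\{1,t\lambda_i\},\qquad n(t)=\frac{\nu t}{\mu^2}+d(t),\qquad K(t)=\frac{(1-\xi)m}{n(t)} .
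\]
For every integer $k\ge1$ and every $t>0$,
\begin{equation}\label{dk}
b(t)\le d(t)\le k-1+tT_k,\qquad\int_t^\infty b(s)\,\frac{ds}{s^2}=\frac{d(t)}t .
\end{equation}
We measure the number of directions with error variance well above $1/t$ by
\[
F(t)=\frac1{1-\theta}\tr\big(t(J+t)^{-1}-\theta\big)_+ .
\]
Since $J\succeq\Lambda^{-1}$ and $\theta>1/2$, we have $0\le F(t)\le b(t)$. The following lemma says that $F(t)/b(t)$ is dominated by the fraction of missed coupons among $n(t)$ coupons.

\begin{lemma}\label{key}
Fix $t$ with $b(t)\ge1$, and omit the argument $t$. For every $\beta\ge0$,
\begin{equation}\label{mgf}
\E\exp(\beta nF/b)\le\big(1+(e^\beta-1)e^{-K}\big)^n .
\end{equation}
\end{lemma}

We also need a deterministic estimate for $\pi(t):=e^{-(1-\xi)K(t)}$.

\begin{lemma}\label{integral}
Let $k_0\ge1$ be an integer. Suppose that $V\ge\err_0$ and that $T_k\le Ve^{\bar m/k}$ for all $k\ge k_0$. If $k_0=1$, let $t_0=0$. Otherwise assume $(k_0-1)\ln((k_0-1)/\epsilon)<\bar m$, and let $t_0=\xi/V$. Then
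\[
\int_{t_0}^\infty b(t)\pi(t)\,\frac{dt}{t^2}\le\frac{V}{\xi^2}.
\]
\end{lemma}

The two lemmas are proved in Appendices~\ref{appB} and~\ref{appC}.

\medskip\noindent\emph{Step 1: reduction to $F$.}
Let $\tau_i$ be the eigenvalues of $J^{-1}$, and put $x_0=1/(\xi(1-\theta))\le4\xi^{-3}$. An eigenvalue with $t\tau_i\ge x_0$ contributes to $F(t)$ the amount
\[
1-\frac1{(1-\theta)(1+t\tau_i)}\ge1-\xi .
\]
Hence $\#\{i:\tau_i\ge x_0/t\}\le F(t)/(1-\xi)$. We also have $\err=x_0\int_0^\infty\#\{i:\tau_i\ge x_0/t\}\,t^{-2}dt$. Therefore
\begin{equation}\label{layer}
\err\le2x_0\int_{t_0}^\infty F(t)\,\frac{dt}{t^2}\qquad\text{if $t_0=0$, or if $F(t_0)<1-\xi$.}
\end{equation}
In the second case we used that no $\tau_i$ reaches $x_0/t_0$.

Differentiating \eqref{mgf} at $\beta=0$ gives $\E F\le be^{-K}\le b\pi$. Now \eqref{mainmean} follows from \eqref{layer} and Lemma~\ref{integral}, with $k_0=1$ and $V=\err_0+\Psi_0(\bar m)$.

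For \eqref{maintail}, let $V=\err_0+\Psi_\epsilon(\bar m)$, and let $k_0$ be the least $k\ge1$ with $k\ln(k/\epsilon)\ge\bar m$. If $k_0=1$, then $V\ge P\ge\err$ and we are done. Otherwise put $k_1=k_0-1\ge1$ and $t_0=\xi/V$. Then $k_1\ln(k_1/\epsilon)<\bar m$, and Lemma~\ref{integral} applies. Also $T_{k_0}\le k_0V\le2k_1V$, so \eqref{dk} gives
\begin{equation}\label{D1}
b(t_0)\le d(t_0)\le D_1:=(1+2\xi)k_1 .
\end{equation}

\medskip\noindent\emph{Step 2: the lowest level.}
We claim that $\prob(F(t_0)\ge1-\xi)\le3\epsilon$. In this step, $b$, $n$, $K$ and $F$ are evaluated at $t_0$. We may assume $b\ge1$.

Each of the $b$ eigenvalues exceeding $1/t_0$ contributes at least $1/(t_0+M/\nu)$ to $\err_0\le V$. Hence $M/\nu\ge(b-\xi)/V\ge b/(2V)$, and so
\begin{equation}\label{nbound}
n\le\frac{2\xi m}b+D_1 .
\end{equation}
The right side of \eqref{mgf} is at most $\exp(ne^{-K}(e^\beta-1))$. Optimizing over $\beta$ in Markov's inequality gives $\prob(nF/b\ge z)\le(ne^{1-K}/z)^z$ for $z\ge ne^{-K}$. This bound is trivially true for smaller $z>0$. With $z=(1-\xi)n/b$ it becomes
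\[
-\ln\prob(F\ge1-\xi)\ge\frac{1-\xi}b\Big[(1-\xi)m-n\ln\frac{eb}{1-\xi}\Big].
\]
Since $\xi\le1/40$, the logarithm on the right is at most $2b$. By \eqref{D1} it is also at most $\ln(3k_1)$. By \eqref{nbound}, the bracket is therefore at least
\[
B:=(1-5\xi)m-D_1\ln(3k_1).
\]
Moreover,
\[
\frac{(1-\xi)B}{D_1}\ge\frac{(1-8\xi)m}{k_1}-\ln(3k_1)\ge\frac{\bar m}{k_1}-\ln(3k_1)>\ln\frac1{3\epsilon}>0 .
\]
As $b\le D_1$, the claim follows.

\medskip\noindent\emph{Step 3: all higher levels at once.}
Take $\beta=\xi K(t)$ in \eqref{mgf} and use $e^\beta-1\le\beta e^\beta$. For each $t$ with $b(t)\ge1$, this gives
\[
\E\exp\Big(\xi(1-\xi)m\Big[\frac{F(t)}{b(t)}-\pi(t)\Big]\Big)\le1 .
\]
The coefficient $\xi(1-\xi)m$ does not depend on $t$, so we can average over the levels. The measure $b(t)t^{-2}dt$ on $[t_0,\infty)$ has mass $\Omega=d(t_0)/t_0\le2k_1V/\xi$. By Jensen's inequality for the normalized measure,
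\[
\E\exp\Big(\frac{\xi(1-\xi)m}{\Omega}\int_{t_0}^\infty\big[F(t)-b(t)\pi(t)\big]\frac{dt}{t^2}\Big)\le1 .
\]
We now use Markov's inequality, Lemma~\ref{integral}, and $k_1\ln(1/\epsilon)<m$. With probability at least $1-\epsilon$,
\[
\int_{t_0}^\infty F(t)\,\frac{dt}{t^2}\le\frac V{\xi^2}+\frac{\Omega\ln(1/\epsilon)}{\xi(1-\xi)m}\le\frac{5V}{\xi^2}.
\]
Combining this with Step 2 and \eqref{layer}, we get $\err\le40\,\xi^{-5}V$ with probability at least $1-4\epsilon$. \myqed

In the parameters of \cite{OYO}, the theorem gives the following.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{main}, suppose that $T_{D+1}\le(1-\delta)P$ with $D\ge1$ and $\delta\in(0,1]$. Put $\mathrm{SNR}=PM/(\sigma^2DN)$. Assume that either
\[
\bar m>D\ln\frac D\epsilon,\qquad\text{or}\qquad\delta<1\ \text{ and }\ \bar m>\max\Big\{D\ln\frac1{1-\delta},\ \frac1{1-\delta}\ln\frac1{(1-\delta)\epsilon}\Big\}.
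\]
Then, with probability at least $1-4\epsilon$,
\[
\err\le C\eta^{-5}\Big(2(1-\delta)P+\frac P{1+\mathrm{SNR}}\Big).
\]
\end{corollary}

\pf By concavity, the first $D$ terms of $\err_0$ sum to at most $P/(1+\mathrm{SNR})$. The remaining terms sum to at most $(1-\delta)P$. In $\Psi_\epsilon(\bar m)$, the indices $k>D$ give at most $(1-\delta)P$. The first assumption excludes all $k\le D$. Under the second, every admissible $k\le D$ has $1/k\le1-\delta$ and $e^{-\bar m/k}\le1-\delta$. \myqed

For fixed $\delta<1$, it therefore suffices to take $M$ of order $\mu^2(D+\ln(1/\epsilon))$. No assumption on the individual eigenvalues is needed.

\subsection{Optimality}

\begin{theorem}\label{converse}
Fix $\lambda_1\ge\dots\ge\lambda_R>0$, $\nu\ge0$, $\mu\ge1$, $M$, $\epsilon\in(0,1/4)$ and $\bar m>M/\mu^2$. Let $k$ attain the maximum in $\Psi_\epsilon(\bar m)$. For $S_r$ and $S_u$, assume also that $\bar m(\mu^2-1/k)>M$. Then for infinitely many $N$ there is a unitary $U$ satisfying \eqref{coh} such that, with $\sigma^2=\nu/N$,
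\[
\prob\Big(\err\ge\tfrac18\big(\err_0+\Psi_\epsilon(\bar m)\big)\Big)\ge\frac\epsilon5 .
\]
If $k$ instead attains the maximum in $\Psi_0(\bar m)$, the same holds with the conclusion $\E\,\err\ge\frac14(\err_0+\Psi_0(\bar m))$.
\end{theorem}

\begin{remark}
For the erasure channel, we may take $\bar m=(1+\eta)M/\mu^2$ for any $\eta>0$. For $S_r$ and $S_u$, this choice is allowed once $\mu^2k>1+1/\eta$. Some such condition is necessary: if $\mu=R=1$ and there is no noise, a single sample determines the signal.
\end{remark}

\pf Apply Lemma~\ref{cells} with $N=\lfloor\mu^2k2^\ell\rfloor$, and let $q$ be the probability that a given cell is unsampled. As $\ell\to\infty$, $q$ tends to $e^{-M/(\mu^2k)}$ under $S_b$. Under $S_r$ and $S_u$, it tends to
\[
\Big(1-\frac1{\mu^2k}\Big)^M\ge\exp\Big(-\frac M{\mu^2k-1}\Big).
\]
In all three cases, $q\ge e^{-\bar m/k}$ for large $\ell$. Hence $\E\,\err\ge qT_k/2\ge e^{-\bar m/k}T_k/2$. Together with Lemma~\ref{noise}, this proves the statement about the average.

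For the first statement, the constraint in \eqref{Psi} gives $\E Z=kq\ge\epsilon$. Under each strategy, two given cells are both unsampled with probability at most $q^2$. So $\E Z^2\le kq+(kq)^2$, and the Paley--Zygmund inequality yields
\[
\prob\Big(Z>\frac{kq}2\Big)\ge\frac{kq}{4(1+kq)}\ge\frac\epsilon5 .
\]
On this event $Z\ge\max\{1,kq/2\}$, and therefore $\err\ge\Psi_\epsilon(\bar m)/4$. This suffices if $\Psi_\epsilon(\bar m)\ge\err_0$. Otherwise, use Lemma~\ref{noise}. \myqed

\begin{remark}
If $\mu^2$ is an integer, $U$ can be completed with copies of its first diagonal block. All entries then have modulus at most $\mu/\sqrt N$, so the converse also holds for the entrywise coherence of \cite{OYO}.
\end{remark}

\begin{remark}
At the cost of a constant factor in $M$, one matrix serves for all spectra, without enlarging $N$. Let $N$ be a power of two, and consider $S_b$ with $M\le N/2$. Let $U$ be the DFT matrix with its columns in bit-reversed order, so that $\mu=1$. Its first $2^j$ columns span the vectors that are constant on residue classes modulo $2^j$. Hence the proof of Lemma~\ref{cells} applies to every power of two $k'\le N$.

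Take $\bar m=8M$, and round the maximizing index $k\le R$ down to a power of two $k'$. Then $q\ge e^{-2M/k'}\ge e^{-4M/k}$, and $k'q\ge\sqrt{k\epsilon}/2\ge\epsilon$. The proof above now gives the first conclusion of Theorem~\ref{converse}. In this sense the DFT, suitably ordered, is a least favorable transform among those of coherence one.
\end{remark}

\subsection{Discussion}

We first compare Theorem~\ref{main} with \eqref{chernoff}. Suppose that $t\le M/\nu$ and $\bar m>2d\ln(2d/\epsilon)$, with $d$ as in \eqref{chernoff}. Every admissible index in $\Psi_\epsilon(\bar m)$ then exceeds $2d\ge b(t)$, and hence $\err_0+\Psi_\epsilon(\bar m)\le3g(t)$. So \eqref{maintail} contains \eqref{chernoff} up to absolute constants. We have not optimized these constants. Where they apply, \eqref{chernoff} and the bound of \cite{OYO} can be numerically smaller.

To see the gain, take $\lambda_i=i^{-\alpha}$ for $i\le R$, with $\alpha>1$ and no noise. For $m\ge2$, Theorem~\ref{main} gives, with probability at least $1-4\epsilon$,
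\[
\err\le C_\alpha\Big(m^{1-\alpha}+\Big(\frac{\ln(1/\epsilon)}m\Big)^{\alpha}\Big).
\]
For large $R$, the bound from \eqref{chernoff} has order $(\ln(m/\epsilon)/m)^{\alpha-1}$. No set of $M$ linear measurements has error below $T_{M+1}$. For bounded $\mu$ and large $R$, random samples thus achieve the best possible order $M^{1-\alpha}$, and they do so with probability $1-\exp(-cM^{1/\alpha})$.

The constant in the exponent matters when the eigenvalues decay quickly. Take $\lambda_i=e^{-i}$, with no noise and $R\ge m$. The worst-case average error is then $\exp(-(2+o(1))\sqrt m)$. At a fixed confidence level, the worst-case error is much smaller, namely $\exp(-(1+o(1))m/\ln m)$.

Finally, Theorem~\ref{main} is false for $\eta=0$, whatever constant is used. Take $D$ equal eigenvalues, $\mu=1$, no noise, and $M=rD$. For the matrix of Lemma~\ref{cells} with $k=D$, the error is exactly $PZ/D$. Under $S_b$, it tends to $Pe^{-r}$ in probability as $N\to\infty$ and then $D\to\infty$. On the other hand,
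\[
e^{-m/k}T_k\le\frac PD\,(D-k+1)\,e^{-r}e^{-r(D-k)/D}\le Pe^{-r}\Big(\frac1D+\frac1{er}\Big)\qquad(k\le D),
\]
while $1/k\to0$ uniformly over the admissible indices. The ratio of $\err$ to $\Psi_\epsilon(m)$, or to $\Psi_0(m)$, is therefore unbounded as $r$ grows.

\section{Conclusions}\label{secconc}

We have determined how large the MMSE of a randomly sampled Gaussian vector can be, on average and at each confidence level, given its spectrum and coherence. The answer is the noise term $\err_0$ plus the loss from unsampled cells at the least favorable scale. For the erasure channel, the upper and lower bounds agree up to a factor arbitrarily close to one in the number of samples, and up to constant factors in the error and the failure probability. We have not determined the best dependence of the error constant on $\eta$.

\appendices

\section{Proof of Lemma~\ref{transfer}}\label{appA}

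The strategy $S_r$ is the case $L=M$.

For $S_u$, start from the counts $c_s$ of $S_r$. Enlarge the set of sampled coordinates, uniformly at random, to a set $A$ of size $M$. Then $A$ is a uniform $M$-subset, and by symmetry $\E[c_s|A]=1_{\{s\in A\}}$. Since $S$ is linear in the counts, Jensen's inequality shows that $\E\varphi(S)$ under $S_u$ is at most its value under $S_r$.

For $S_b$, let $L\to\infty$. The counts converge in total variation to independent Poisson variables with mean $p=M/N$, so $\E\varphi(S)\le B$ for these counts. Since $\prob(c_s\ge1)\le p$, we can couple $c_s$ with a Bernoulli$(p)$ variable $\delta_s$ so that $c_s=0$ whenever $\delta_s=0$. Do this independently for each $s$. Then $\E[c_s|\delta_1,\dots,\delta_N]=\delta_s$, and Jensen's inequality applies again. \myqed

\section{Proof of Lemma~\ref{key}}\label{appB}

The matrix inverse is operator convex, and $A\mapsto\tr(A-\theta)_+$ is convex and monotone. So $\exp(\beta nF/b)$ is a bounded convex function of $S$. By Lemma~\ref{transfer}, it suffices to treat the thinned strategy. Put
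\[
Q_j=t(J_j+t)^{-1},\qquad\Phi_j=\frac{(Q_j-\theta)_+}{1-\theta},\qquad W_j=\frac nb\tr\Phi_j .
\]
Then $0\preceq\Phi_j\preceq I$, $W_0\le n$, and $W_L=nF/b$. Condition on the first $j$ trials, and write $Q=Q_j$, $\Phi=\Phi_j$ and $a=a_{j+1}$.

\medskip\noindent\emph{The decrease caused by one sample.}
By the Sherman--Morrison formula,
\[
Q_{j+1}=Q^{1/2}(I-\zeta\zeta^\dagger)Q^{1/2},\qquad\zeta=\frac{Q^{1/2}a}{\sqrt{\nu t+a^\dagger Qa}},\qquad\|\zeta\|<1 .
\]
With $A=(I-\zeta\zeta^\dagger)^{1/2}$, the matrix $Q_{j+1}$ has the same eigenvalues as $AQA$. Since $Q\preceq\theta I+(1-\theta)\Phi$ and $A^2\preceq I$, we have $AQA\preceq\theta I+(1-\theta)A\Phi A$. Monotonicity of the eigenvalues gives
\[
\tr\Phi_{j+1}\le\tr A\Phi A=\tr\Phi-\zeta^\dagger\Phi\zeta .
\]
Now $Q^{1/2}\Phi Q^{1/2}\succeq\theta\Phi$. Also, \eqref{lev} and $tg(t)\le d(t)$ give $\nu t+a^\dagger Qa\le\mu^2n$. Hence
\begin{equation}\label{dec}
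W_j-W_{j+1}\ge\frac{\theta\,a^\dagger\Phi a}{\mu^2b}\ge Y:=\theta\min\Big\{\frac{a^\dagger\Phi a}{\mu^2b},\,1\Big\}\in[0,1].
\end{equation}

\medskip\noindent\emph{The truncation in \eqref{dec} costs little.}
Let $\Pi$ be the projection onto the first $b$ coordinates of $\mathbb{C}^R$, and let $\Pi^\perp=I-\Pi$. Let $f$ be a unit eigenvector of $Q$ with eigenvalue greater than $\theta$. Then $f^\dagger(J_j+t)f<t/\theta$. Since $1/\lambda_i\ge t$ for $i>b$,
\[
t\|\Pi^\perp f\|^2\le f^\dagger\Lambda^{-1}f\le f^\dagger J_jf<t\,\frac{1-\theta}\theta .
\]
Summing over these eigenvectors, with the eigenvalues of $\Phi$ as weights, we obtain
\[
\E\|\Phi^{1/2}\Pi^\perp a\|^2=\rho\tr(\Pi^\perp\Phi)\le\frac{1-\theta}\theta\,\rho\tr\Phi .
\]
By \eqref{coh}, $\|\Phi^{1/2}\Pi a\|\le\|\Pi a\|\le\mu\sqrt b$. Therefore
\[
\|\Phi^{1/2}a\|\le\min\big\{\|\Phi^{1/2}a\|,\ \mu\sqrt b\big\}+\|\Phi^{1/2}\Pi^\perp a\| .
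\]
The left side has second moment $\rho\tr\Phi$. Minkowski's inequality and the identity $(\sqrt\theta-\sqrt{1-\theta})^2=1-\xi$ now give
\begin{equation}\label{drift}
\E Y\ge\theta\Big(1-\sqrt{\tfrac{1-\theta}\theta}\Big)^2\,\frac{\rho\tr\Phi}{\mu^2b}=\alpha W_j,\qquad\alpha:=\frac{(1-\xi)\rho}{\mu^2n}=\frac KL .
\end{equation}

\medskip\noindent\emph{Iteration.}
For $\gamma\ge0$ and $Y\in[0,1]$, we have $e^{-\gamma Y}\le1-(1-e^{-\gamma})Y$. By \eqref{dec} and \eqref{drift}, conditionally on the first $j$ trials,
\[
\E e^{\gamma W_{j+1}}\le\exp\big(W_j\,[\gamma-\alpha(1-e^{-\gamma})]\big).
\]
Let $\gamma(s)=\ln(1+(e^\beta-1)e^{-\alpha s})$. Then $\gamma'(s)=-\alpha(1-e^{-\gamma(s)})$, and this derivative is nondecreasing in $s$. Hence
\[
\gamma(s+1)\ge\gamma(s)-\alpha(1-e^{-\gamma(s)}).
\]
Since $W_j\ge0$, it follows that $\exp(\gamma(L-j)W_j)$ is a supermartingale. Thus $\E e^{\beta W_L}\le e^{\gamma(L)W_0}\le e^{n\gamma(L)}$, which is \eqref{mgf}. \myqed

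\section{Proof of Lemma~\ref{integral}}\label{appC}

By considering separately the cases $\nu t/\mu^2\ge\xi d(t)$ and $\nu t/\mu^2<\xi d(t)$, we get
\[
\pi(t)\le\exp\Big(-\frac{\xi M}{2\nu t}\Big)+\exp\Big(-\frac{(1-\xi)^2m}{(1+\xi)d(t)}\Big)=:\pi_1(t)+\pi_2(t).
\]
For the first term, the substitution $\tau=1/t$ gives
\[
\int_0^\infty b(t)\pi_1(t)\,\frac{dt}{t^2}=\sum_i\int_0^{\lambda_i}e^{-\xi M\tau/(2\nu)}d\tau\le\sum_i\min\Big\{\lambda_i,\frac{2\nu}{\xi M}\Big\}\le\frac{4\err_0}\xi\le\frac{4V}\xi .
\]

For the second term, define for $j\ge1$
\[
x_j=\frac{\bar m}j,\qquad r_j=\frac{\xi x_je^{-j}}V .
\]
The sequence $r_j$ decreases to zero. Call $j$ \emph{good} if $x_j\ge k_0-1$. If $k_0=1$, every $j$ is good. If $k_0\ge2$, then $j=1$ is good, because $\bar m>(k_0-1)\ln(1/\epsilon)>k_0-1$. In that case, any $j$ that is not good satisfies
\[
r_j=\frac{\xi x_je^{-\bar m/x_j}}V\le\frac{\xi(k_0-1)e^{-\bar m/(k_0-1)}}V<\frac{\xi\epsilon}V<t_0 .
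\]
In both cases, $(t_0,\infty)$ is covered by $[r_1,\infty)$ and the intervals $[r_{j+1},r_j]$ with $j$ good.

Let $j$ be good, and put $k=\lfloor x_j\rfloor+1\ge k_0$. Then $T_k\le Ve^{\bar m/k}\le Ve^j$. By \eqref{dk}, for $t\le r_j$,
\[
b(t)\le d(t)\le x_j+r_jVe^j=(1+\xi)x_j .
\]
For such $t$ we therefore have $\pi_2(t)\le e^{-\chi j}$, where
\[
\chi=\frac{(1-\xi)^2}{(1+\xi)^2(1-\eta)}\ge\frac{1-4\xi}{1-40\xi}\ge1+36\xi .
\]
It follows that
\[
\int_{r_{j+1}}^{r_j}b(t)\pi_2(t)\,\frac{dt}{t^2}\le\frac{(1+\xi)x_je^{-\chi j}}{r_{j+1}}\le\frac{6V}\xi\,e^{-36\xi j}.
\]
These bounds sum to at most $V/(6\xi^2)$. By \eqref{dk}, the interval $[r_1,\infty)$ contributes at most $d(r_1)/r_1\le(1+\xi)eV/\xi\le3V/\xi$. Since $\xi\le1/40$, the total is at most
\[
\frac{7V}\xi+\frac V{6\xi^2}\le\frac V{\xi^2}.
\]
\myqed

\begin{thebibliography}{99}

\bibitem{OYO} A.~\"Oz\c celikkale, S.~Y\"uksel, and H.~M.~Ozaktas, ``Unitary precoding and basis dependency of MMSE performance for Gaussian erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

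\bibitem{Tropp} J.~A.~Tropp, ``An introduction to matrix concentration inequalities,'' \emph{Found. Trends Mach. Learn.}, vol.~8, 2015.

\bibitem{Bach} F.~Bach, ``Sharp analysis of low-rank kernel matrix approximations,'' in \emph{Proc. COLT}, 2013.

\bibitem{GM} A.~Gittens and M.~W.~Mahoney, ``Revisiting the Nystr\"om method for improved large-scale machine learning,'' arXiv:1303.1849.

\bibitem{AM} A.~El Alaoui and M.~W.~Mahoney, ``Fast randomized kernel methods with statistical guarantees,'' arXiv:1411.0306.

\bibitem{MM} C.~Musco and C.~Musco, ``Recursive sampling for the Nystr\"om method,'' arXiv:1605.07583.

\bibitem{SU} M.~Sonnleitner and M.~Ullrich, ``On the power of iid information for linear approximation,'' arXiv:2310.12740.

\bibitem{WW} G.~W.~Wasilkowski and H.~Wo\'zniakowski, ``The power of standard information for multivariate approximation in the randomized setting,'' \emph{Math. Comp.}, vol.~76, 2007.

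\bibitem{Krieg} D.~Krieg, ``Optimal Monte Carlo methods for $L^2$-approximation,'' arXiv:1705.04567.

\bibitem{SV} T.~Strohmer and R.~Vershynin, ``A randomized Kaczmarz algorithm with exponential convergence,'' \emph{J. Fourier Anal. Appl.}, vol.~15, 2009.

\bibitem{CETW} Y.~Chen, E.~N.~Epperly, J.~A.~Tropp, and R.~J.~Webber, ``Randomly pivoted Cholesky: Practical approximation of a kernel matrix with few entry evaluations,'' \emph{Comm. Pure Appl. Math.}, vol.~78, 2025.

\bibitem{Epperly} E.~N.~Epperly, ``A new analysis of the randomly pivoted Cholesky algorithm,'' arXiv:2608.20633.

\bibitem{OV} M.~Opper and F.~Vivarelli, ``General bounds on Bayes errors for regression with Gaussian processes,'' in \emph{Advances in Neural Information Processing Systems 11}, 1999.

\bibitem{SH} P.~Sollich and A.~Halees, ``Learning curves for Gaussian process regression: Approximations and bounds,'' \emph{Neural Comput.}, vol.~14, 2002; arXiv:cond-mat/0105015.

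\bibitem{BSS} J.~Batson, D.~A.~Spielman, and N.~Srivastava, ``Twice-Ramanujan sparsifiers,'' \emph{SIAM J. Comput.}, vol.~41, 2012.

\bibitem{SrV} N.~Srivastava and R.~Vershynin, ``Covariance estimation for distributions with $2+\varepsilon$ moments,'' \emph{Ann. Probab.}, vol.~41, 2013.

\bibitem{CR} E.~Cand\`es and J.~Romberg, ``Sparsity and incoherence in compressive sampling,'' \emph{Inverse Problems}, vol.~23, 2007.

\bibitem{Hoeffding} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.

\bibitem{GN} D.~Gross and V.~Nesme, ``Note on sampling without replacing from a finite collection of matrices,'' arXiv:1001.2738.

\end{thebibliography}

\end{document}
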